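\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ga}{\mathcal{G}a}
\newcommand{\Po}{\mathcal{P}o}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\allowdisplaybreaks[1]

\title[An integral test for Poisson process prediction]
{An integral test for admissibility in Bayesian prediction of nonhomogeneous Poisson processes with arbitrary exposures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson process with intensity $s\lambda$ is observed, and an independent process with intensity $t\lambda$ is predicted under the Kullback--Leibler loss. For constant exposures $s$ and $t$, it is known that improper gamma-type kernel mixture priors give admissible predictions exactly when their degree of homogeneity is at most one. We let $s$ and $t$ be arbitrary nonnegative functions. Divergence of one explicit integral is shown to be sufficient for admissibility for general priors. It is necessary and sufficient for weighted gamma process priors, their improper limits, and their shrinkage versions, with any kernel. When the integral converges, a dominating predictive density is constructed. The critical degree is no longer one in general: it can take any value in $[1,\infty]$. Parallel results hold for intensity estimation.
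\end{abstract}

\section{Prediction with constant exposures or finitely many means}

Suppose that $x\sim\Po(s\lambda)$ and $y\sim\Po(t\lambda)$ are independent Poisson processes on a space $U$. The intensity $\lambda$ is unknown, and the exposures $s$ and $t$ are known. A predictive density $q(y\mid x)$ is evaluated by its Kullback--Leibler risk. It \emph{dominates} another one if its risk is nowhere larger and somewhere smaller, and it is \emph{admissible} if nothing dominates it. In this section, we review what is known about admissibility for improper priors.

Consider kernel mixtures $\lambda(u)=\int k(u,v)\mu(\dd v)$, and write $\mu=w\bar\mu$ with $w=|\mu|$ the total mass. Let $\pi_{\alpha,\gamma}$ $(\gamma<|\alpha|)$ be the product of the Dirichlet process with parameter $\alpha$ for $\bar\mu$ and the measure $w^{|\alpha|-\gamma-1}\dd w$. The following result is proved under integrability conditions on the risks. Its finite-dimensional version is in \cite{K04}; see also \cite{GY88}.

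\begin{theorem}[Komaki \cite{K20}, Theorems 4 and 5]\label{old1}
Let $s$ and $t$ be positive constants. The Bayesian predictive density and the Bayes estimator based on $\pi_{\alpha,\gamma}$ are admissible if $|\alpha|-\gamma\le1$. Otherwise they are dominated by those based on $\pi_{\alpha,|\alpha|-1}$.
\end{theorem}

Exposures often vary with location, and the region of prediction may differ from the region of observation. For finitely many means there is the following result.

\begin{theorem}[Komaki \cite{K15}]\label{old2}
Let $U=\{1,\dots,d\}$, $s_i,t_i,\alpha_i>0$, and $|\alpha|>1$. The Bayesian predictive density based on $\prod_i\lambda_i^{\alpha_i-1}$ is dominated by that based on $\{\sum_i\lambda_is_i(s_i+t_i)/t_i\}^{1-|\alpha|}\prod_i\lambda_i^{\alpha_i-1}$.
\end{theorem}

Li and Komaki \cite{LK22} extend Theorem \ref{old2} to superharmonic priors, still in finite dimensions. The extension to infinite-dimensional models and to limits of weighted gamma process priors is proposed as future work in \cite[Section 4]{K20}.

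We determine exactly which of these priors give admissible predictions, for arbitrary exposure functions and kernels. The criterion is
\begin{equation}\label{test}
\int_1^\infty\frac{\dd\tau}{L(\tau)}=\infty,\qquad
L(\tau):=\int\exp\Bigl\{-\int_U\frac{s(s+t)}{s+\tau t}\,\lambda\,\dd u\Bigr\}\pi(\dd\lambda).
\end{equation}
For constant exposures and the prior $\pi_{\alpha,\gamma}$, $L(\tau)$ is of order $\tau^{|\alpha|-\gamma}$, which gives the threshold in Theorem \ref{old1}. In general the threshold is different. For the von Mises kernel on the circle with $s=1$ and $t(u)=|\sin(u/2)|^p$, admissibility holds if and only if $|\alpha|-\gamma\le\max(1,p)$.

Several ideas used below come from earlier work. The relation between admissibility and recurrence is due to Brown \cite{B71}; see Johnstone \cite{J84} for the Poisson model, and Eaton \cite{E92} and Hobert and Robert \cite{HR99} for Markov chains built from posteriors. Blyth's method \cite{B51} is applied to predictive densities in \cite{K04,BGX08,K20}. Our proof of transience follows the finite-energy flow method of Lyons \cite{L83}. Improving a predictive density by a Markov potential and the conditional Jensen inequality is the method of Li and Komaki \cite{LK26} for Gamma models, and the corresponding difference inequality for Poisson means is in \cite{LK22}. The function $s(s+t)/(s+\tau t)$ is the exposure along the harmonic time of \cite{K15}, run backwards. The main new steps are a sequence of proper priors that leaves the kernel mixture model and a flow that yields the matching converse.

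Section 2 states the test and the domination results. Section 3 evaluates the test and shows the limits of its validity, and Section 4 concludes. Proofs are in the appendices.

\section{Nonparametric Bayesian inference with arbitrary exposures}

\subsection{Bayes estimators and Bayesian predictive densities}

Let $U$ be a Euclidean region with Lebesgue measure, or a countable set with counting measure. Let $s,t:U\to[0,\infty)$ be measurable, neither being zero almost everywhere. Discarding points where both vanish, we assume $r:=s+t>0$. Put $\rho:=t/r$ and $\ip f\lambda:=\int f\lambda\,\dd u$.

The parameter space $\Lambda$ is a set of positive functions with $\ip r\lambda<\infty$. We assume that $\xi(\rho)\lambda\in\Lambda$ whenever $\lambda\in\Lambda$ and $\xi:[0,1]\to(0,1]$ is smooth. For constant exposures this follows from the scaling assumption in \cite{K20}.

We regard $x$ and $y$ as finite configurations with $N$ and $M$ points, and put $z:=x+y$ and $f^x:=\prod_{u\in x}f(u)$. The laws $P_\lambda$ of $(x,y)$, $\lambda\in\Lambda$, are mutually absolutely continuous. We use the standard identities
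\begin{gather}
P_{\xi\lambda}=\xi^z e^{\ip{r(1-\xi)}{\lambda}}P_\lambda\qquad(0\le\xi\le1),\label{tilt}\\
\E_\lambda\sum_{u\in x}f(x-u,u)=\int s(u)\lambda(u)\,\E_\lambda f(x,u)\,\dd u,\label{mecke}
\end{gather}
the second being the Mecke formula \cite{LP17}. Given $z$, the configuration $x$ is obtained by deleting each point $u$ independently with probability $\rho(u)$. Thus $Qg(z):=\E_\lambda[g(x)\mid z]$ does not depend on $\lambda$.

For $\tau>0$ and a prior $\pi$ on $\Lambda$, define
\[
s_\tau:=\frac{sr}{s+\tau t},\qquad W_\tau:=\ip{s_\tau}{\lambda},\qquad
L_c(\tau):=\int e^{-cW_\tau}\pi(\dd\lambda),
\]
so that $L=L_1$. Note that $s_1=s$, $s_\tau\le r$, $s_\tau$ is nonincreasing in $\tau$, and $\tau s_\tau$ is nondecreasing. All priors are assumed to satisfy $0<L_c(1)<\infty$ for some $c<1$. Then the marginal measure $m:=\int P_\lambda\,\pi(\dd\lambda)$ satisfies $m(N=n)\le(1-c)^{-n}L_c(1)$, and the posterior is proper.

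Let $p_\pi(y\mid x)$ be the Bayesian predictive density and $\lambda_{\pi,x}$ the posterior mean. The risks of a predictive density $q$ and an estimator $\delta$ are
\[
R(\lambda,q):=\E_\lambda\log\frac{p_\lambda(y)}{q(y\mid x)},\qquad
R(\lambda,\delta):=\E_\lambda\int t\Bigl(\delta_x-\lambda+\lambda\log\frac{\lambda}{\delta_x}\Bigr)\dd u.
\]
Since risks are subtracted in Blyth's method, we need the following condition.
\begin{enumerate}
\item[(F)] The Bayesian procedure in question has finite risk at $\pi$-almost every $\lambda$.
\end{enumerate}
A prior is \emph{homogeneous of degree $a>0$} if it is the image of $w^{a-1}\dd w\,\Pi(\dd\bar\lambda)$ under $\lambda=w\bar\lambda$, where $\Pi$ is a finite measure on $\{\ip s{\bar\lambda}=1\}$. Condition (F) is usually easy to check.

\begin{lemma}\label{finite}
Suppose that there is a function $\lambda_0>0$ with $\ip t{\lambda_0}<\infty$ such that $\ip{t\log^+(\lambda/\lambda_0)}{\lambda}<\infty$ for $\pi$-almost every $\lambda$. Then $p_\pi$ satisfies \textup{(F)}. If in addition $\pi$ is homogeneous and $t/s$ is bounded, so does $\lambda_{\pi,x}$.
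\end{lemma}

\subsection{Kernel mixture models and improper priors}

Let $\alpha$ be a $\sigma$-finite measure on a standard Borel space $V$. Let $k\ge0$ be a kernel on $U\times V$ with $\int k(u,v)\alpha(\dd v)>0$ for almost every $u$. Put
\[
S(v):=\ip s{k(\cdot,v)},\qquad T(v):=\ip t{k(\cdot,v)},\qquad S_\tau(v):=\ip{s_\tau}{k(\cdot,v)},
\]
and assume that $S$ and $T$ are finite. Let $\eta$ be the gamma process on $V$ with shape $\alpha$ and unit rate. For a function $B>0$, the weighted gamma process $\Ga(\alpha,B)$ is the law of $\mu(\dd v)=\eta(\dd v)/B(v)$ \cite{Lo82}. The Laplace transform $\E e^{-\int f\dd\eta}=\exp\{-\int\log(1+f)\dd\alpha\}$ gives
\begin{equation}\label{gtilt}
e^{-\ip{B'-B}{\mu}}\,\Ga(\alpha,B)=\exp\Bigl\{\int\log\frac B{B'}\,\dd\alpha\Bigr\}\,\Ga(\alpha,B')
\end{equation}
whenever $\int|\log(B/B')|\dd\alpha<\infty$.

Let $b\ge0$ and $\omega>0$ be functions on $V$ such that
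\begin{equation}\label{integ}
b+S>0,\qquad\int\log\Bigl(1+\frac{S+T+\omega}{b+S}\Bigr)\dd\alpha<\infty.
\end{equation}
For $0\le\gamma<|\alpha|$, define
\begin{equation}\label{prior}
\pi_{\alpha,b,\gamma}(\dd\mu):=\ip\omega\mu^{-\gamma}e^{\ip S\mu}\,\Ga(\alpha,b+S)(\dd\mu).
\end{equation}
Formally, this is $\ip\omega\mu^{-\gamma}e^{-\ip b\mu}\mu^{\alpha-1}\dd\mu$. The integrability in \eqref{integ} only says that $\ip r\lambda$ and $\ip\omega\mu$ are almost surely finite. We assume that $\lambda=\int k(\cdot,v)\mu(\dd v)$ belongs to $\Lambda$ almost surely, and use the same symbol for the induced prior.

The class \eqref{prior} contains the weighted gamma process priors and their improper limits, in which $b$ vanishes on part or all of $V$. If $b=0$, then $|\alpha|<\infty$ and the prior is homogeneous of degree $|\alpha|-\gamma$. If moreover $\omega=1$ and $\int|\log S|\dd\alpha<\infty$, it is proportional to $\pi_{\alpha,\gamma}$. By \eqref{gtilt},
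\begin{align}
L(\tau)&=\exp\Bigl\{\int\log\frac{b+S}{b+S_\tau}\,\dd\alpha\Bigr\}&&(\gamma=0),\label{L0}\\
L(\tau)&=\frac1{\Gamma(\gamma)}\int_0^\infty\zeta^{\gamma-1}\exp\Bigl\{\int\log\frac{b+S}{b+S_\tau+\zeta\omega}\,\dd\alpha\Bigr\}\dd\zeta&&(\gamma>0).\label{Lg}
\end{align}

\subsection{A sufficient condition for general priors}

We use Blyth's method in the following form. Fix $\theta\in(0,1)$. A \emph{test function} is a finite convex combination $g(x)=\sum_jw_j(1-\eps_j)^x$, where $\eps_j:U\to[0,1-\theta]$ and $\int e^{-\ip{s\eps_j}{\lambda}}\pi(\dd\lambda)<\infty$. Put
\[
\chi^2(g):=\int\frac{\{Qg(z)-g(x)\}^2}{g(x)}\,\dd m,\qquad
\tilde\chi^2(g):=\int\frac{\{g(x+u)-g(x)\}^2}{g(x)}\,\dd\tilde m,
\]
where $\tilde m(\dd x,\dd u):=t(u)\lambda_{\pi,x}(u)\,\dd u\,m(\dd x)$.

\begin{lemma}\label{blyth}
Assume \textup{(F)}.
\begin{enumerate}
\item Suppose that $\chi^2(g)\to0$ along a sequence of test functions, and that $\Lambda$ is closed under multiplication by each $1-(1-\rho)\eps_j$. Then $p_\pi$ is admissible.
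\item Suppose that $\tilde\chi^2(g)\to0$ along a sequence of test functions, that $\Lambda$ is closed under multiplication by each $1-\eps_j$, and that each $\int\ip t\lambda^2e^{-\ip{s\eps_j}{\lambda}}\pi(\dd\lambda)$ is finite. Then $\lambda_{\pi,x}$ is admissible.
\end{enumerate}
\end{lemma}

The proof is in Appendix B. The approximating priors multiply $\lambda$ by functions of $u$, so they need not be kernel mixtures.

\begin{theorem}\label{suff}
Let $\pi$ be any prior such that $\int_1^\infty\dd\tau/L_c(\tau)=\infty$ for some $c\in(0,1)$, and assume \textup{(F)}. Then $p_\pi$ is admissible. If $t/s$ is bounded, the same holds for $\lambda_{\pi,x}$.
\end{theorem}

The value $c=1$ cannot be allowed here (Example \ref{exc}).

\subsection{Necessity of the condition and dominating procedures}

The next lemma contains all that we need about the priors \eqref{prior}.

\begin{lemma}\label{coupling}
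Let $\pi=\pi_{\alpha,b,\gamma}$.
\begin{enumerate}
\item For $0<c<1$ there is a constant $C_c$ such that $L(\tau)\le L_c(\tau)\le C_cL(\tau)<\infty$ for all $\tau>0$.
\item There are random intensities $\lambda_\tau$ $(\tau>0)$ on one probability space such that $\lambda_\tau$ has the law $e^{-W_\tau}\pi/L(\tau)$ and $\lambda_\tau\le\lambda_{\tau'}\le(\tau'/\tau)\lambda_\tau$ for $\tau<\tau'$.
\end{enumerate}
\end{lemma}

Define $\cP f(x):=\int f(x+y)p_\pi(y\mid x)\dd y$ and $\cK:=\cP Q$. The Markov chain with kernel $\cK$ adds a sample from the predictive density to $x$ and then deletes each point $u$ with probability $\rho(u)$. It is reversible with respect to $m(\dd x)$, and its Dirichlet form is
\[
\cE(g):=\int\{g(x)-Qg(z)\}^2\dd m.
\]

\begin{lemma}\label{hardy}
Let $\pi=\pi_{\alpha,b,\gamma}$ and $\int_1^\infty\dd\tau/L(\tau)<\infty$. Then $K:=8C_{1/2}\int_0^\infty\dd\tau/L(\tau)$ is finite, and
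\begin{equation}\label{H}
g(\emptyset)^2\le K\,\cE(g)\qquad\text{for all bounded $m$-integrable $g(x)$}.
\end{equation}
\end{lemma}

Inequality \eqref{H} implies that the chain visits the empty configuration only finitely often. Put
\begin{equation}\label{qstar}
H:=1+\sum_{n=0}^\infty\cK^n1_{\{\emptyset\}},\qquad
q_*(y\mid x):=p_\pi(y\mid x)\frac{QH(x+y)}{\cK H(x)}.
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
Let $s$, $t$ and $k$ be arbitrary, let $\pi=\pi_{\alpha,b,\gamma}$, and assume \textup{(F)}.
\begin{enumerate}
\item The predictive density $p_\pi$ is admissible if and only if $\int_1^\infty\dd\tau/L(\tau)=\infty$.
\item If the integral is finite, $q_*$ has smaller risk than $p_\pi$ at every $\lambda$ with $R(\lambda,p_\pi)<\infty$. There is also an admissible predictive density whose risk is nowhere larger than that of $q_*$.
\item If $t/s$ is bounded, $\lambda_{\pi,x}$ is admissible if and only if the same integral is infinite.
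\end{enumerate}
\end{theorem}

Together with Theorem \ref{suff}, the proof gives the following result for arbitrary priors on the shape of $\lambda$. It contains the classification in Theorem \ref{old1}, including $\gamma<0$.

\begin{corollary}\label{homog}
Let $\pi$ be homogeneous of degree $a$, and assume \textup{(F)}. If $a\le1$, then $p_\pi$ is admissible for all exposures. If $a>1$ and $\ip{s^2/t}{\lambda}<\infty$ on a set of positive prior measure, then $p_\pi$ is inadmissible. The same holds for $\lambda_{\pi,x}$ when $t/s$ is bounded.
\end{corollary}

Suppose that the kernel does not mix regions with different exposure ratios. Then the improvement can be made within the class \eqref{prior}. The next theorem extends Theorem \ref{old2} to this setting and adds admissibility.

\begin{theorem}\label{strata}
Let $(U_i)$ and $(V_i)$ be countable partitions such that $k=0$ outside $\bigcup_iU_i\times V_i$ and $t/s=\kappa_i\in(0,\infty)$ on $U_i$. Let $1<|\alpha|<\infty$ and $\omega=S(S+T)/T$, and assume \eqref{integ} with $b=0$. If $\pi_{\alpha,0,0}$ satisfies \textup{(F)}, then the predictive density based on $\pi_{\alpha,0,|\alpha|-1}$ is admissible and dominates that based on $\pi_{\alpha,0,0}$.
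\end{theorem}

\section{Evaluation of the test}

Away from the critical case, the test reduces to the computation of one number.

\begin{corollary}\label{dim}
Let $\pi=\pi_{\alpha,0,\gamma}$, and assume \textup{(F)}. Suppose that the limit $\beta(v):=-\lim_{\tau\to\infty}\log S_\tau(v)/\log\tau$ exists $\alpha$-almost everywhere, and put
\[
D:=\int_0^1\bigl(\alpha\{v:\beta(v)>h\}-\gamma\bigr)_+\,\dd h.
\]
Then $p_\pi$ is admissible if $D<1$ and inadmissible if $D>1$.
\end{corollary}

In the examples, $\Lambda$ consists of all positive $\lambda$ with $\ip r\lambda<\infty$. The notation $\asymp$ means that the ratio is bounded above and below by positive constants.

\begin{example}\label{excircle}
Let $U=V=[0,2\pi)$ with the von Mises kernel, as in \cite[Section 3]{K20}. Take $\pi=\pi_{\alpha,\gamma}$ with $\gamma\ge0$, $s=1$, and $t(u)=|\sin(u/2)|^p$ with $p\ge0$. Condition (F) holds by Lemma \ref{finite}. Since $k\asymp1$, we have $L(\tau)\asymp(\int s_\tau\dd u)^{-(|\alpha|-\gamma)}$. The integral $\int s_\tau\dd u$ is of order $\tau^{-1}$, $\tau^{-1}\log\tau$ and $\tau^{-1/p}$ for $p<1$, $p=1$ and $p>1$, respectively. Hence both the predictive density and the estimator are admissible if and only if
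\[
|\alpha|-\gamma\le\max(1,p).
\]
The non-shrinkage prior in the numerical example of \cite{K20} has $|\alpha|=2\pi$. It gives admissible procedures exactly when $p\ge2\pi$.
\end{example}

\begin{example}
Let $s=1$ and $t=1_A$, so that only the window $A\subset U$ is predicted. Let $V_A$ be the set of $v$ for which $k(\cdot,v)=0$ almost everywhere outside $A$. Then $\beta=1_{V_A}$ and $D=(\alpha(V_A)-\gamma)_+$. Suppose that the kernel is positive and $U\setminus A$ is not null. Then $D=0$, so under (F) every $\pi_{\alpha,0,\gamma}$ gives an admissible predictive density, however large $|\alpha|$ is.
\end{example}

The remaining examples show that hypotheses in Section 2 cannot simply be removed.

\begin{example}\label{exfail}
Use the kernel of Example \ref{excircle} with $t=1$ and $s=1_A$, where $A$ is a proper arc. If $|\alpha|>1$, the predictive density based on $\pi_{\alpha,0,0}$ is inadmissible by Corollary \ref{homog}. However, no prior $\pi_{\alpha,0,\gamma}$ with $\gamma>0$ and $\omega\asymp1$ improves on it.

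Indeed, $\ip\omega\mu\asymp\ip s\lambda\asymp\ip r\lambda$. Under $\pi_{\alpha,0,0}$, the variable $\ip s\lambda$ given $x$ and the variable $\ip r\lambda$ given $z$ are gamma with shapes $N+|\alpha|$ and $N+M+|\alpha|$. So the ratio of the two predictive densities is $\asymp\{(N+1)/(N+M+1)\}^\gamma$. Take $\lambda=1$ on $A$ and $\lambda=n$ elsewhere. The risks are finite, and the expected logarithm of this ratio tends to $-\infty$ as $n\to\infty$.
\end{example}

\begin{example}\label{exc}
Let $U=\{0,1\}$, $s=(1,1)$ and $t=(0,1)$, and put the prior $e^w\dd w$ on $\lambda=(w,w)$. Then $L(\tau)=(1+\tau)/2$, so \eqref{test} holds. Given the count $x_0$, $p_\pi$ is the one-dimensional predictive density based on $x_1$ and the prior $w^{x_0}\dd w$. By the one-dimensional case of Theorem \ref{old1}, it can be improved on $\{x_0\ge1\}$. Thus Theorem \ref{suff} is false for $c=1$.
\end{example}

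\begin{example}\label{exneg}
Let $V=\{1,2,\dots\}$, $U=\{0\}\cup V$, $s=1$, $t=1_V$ and $\alpha_v=8^{-v}$. Let $k(0,v)=16^{-v}$ and $k(v,v)=1-16^{-v}$, with $k=0$ otherwise. For $\pi=\pi_{\alpha,-2}$, the integral in \eqref{test} is finite and yet $p_\pi$ is admissible (Appendix A). Thus Theorem \ref{main} does not extend to all negative $\gamma$, and the test is not necessary for every homogeneous prior.
\end{example}

\section{Discussion and Conclusion}

For weighted gamma process priors, their improper limits and their shrinkage versions, admissibility is decided by \eqref{test} for all exposures and kernels. The threshold one in Theorem \ref{old1} is the smallest possible for homogeneous priors. It can increase when $t/s$ is small on a part of $U$ that the kernel reaches.

Three questions remain open. First, outside the class \eqref{prior} and Corollary \ref{homog} we have only a sufficient condition, and Example \ref{exneg} shows that a general characterization must use more than $L$. Second, the admissible improvement in Theorem \ref{main}(2) is obtained by minimization. We have a closed form only in the setting of Theorem \ref{strata}, and Example \ref{exfail} shows that the natural candidates can fail. Third, our results on estimation, unlike those on prediction, assume that $t/s$ is bounded.

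\appendix
\section{Proofs of Theorems and Lemmas}

The letter $C$ denotes constants that may change from line to line.

\begin{proof}[Proof of Lemma \ref{finite}]
Put $A:=p_{\lambda_0}(y)/p_\pi(y\mid x)$. Then
\[
\int\E_\lambda[A1_{\{N=n\}}]\,\pi(\dd\lambda)=m(N=n)\le C^{n+1}.
\]
Hence $\sum_n(2C)^{-n}\E_\lambda[A1_{\{N=n\}}]<\infty$ for $\pi$-almost every $\lambda$. For such $\lambda$ we have $\E_\lambda[A\mid N=n]\le C_\lambda^{n+1}n!$, and Jensen's inequality gives $\E_\lambda\log(1+A)<\infty$. The divergence from $p_\lambda$ to $p_{\lambda_0}$ is finite by assumption, so (F) follows.

For the estimator, the same argument applies to $A:=\ip{t\lambda_0/\lambda_{\pi,x}}{\lambda}$, for which the displayed integral equals $\ip t{\lambda_0}m(N=n)$. It remains to note that
\[
\ip{t\log^+(\lambda_0/\lambda_{\pi,x})}{\lambda}\le\ip t\lambda\log(1+A/\ip t\lambda)
\]
and $\ip t{\lambda_{\pi,x}}\le C\ip s{\lambda_{\pi,x}}=C(N+a)$.
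\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Put $\tau_j:=2^j$ and $\ell_j:=L_c(\tau_j)$. Since $L_c$ is positive and nondecreasing, every $\ell_j$ is finite and $\sum_j\tau_j/\ell_j=\infty$. Choose $\theta\in(0,1/2]$ with $(1-\theta)^2>c$, and let
\[
\eps_j:=\frac{1-\theta}{1+(\tau_j-1)\rho},\qquad g_j(x):=(1-\eps_j)^x,\qquad d_j:=\frac{Qg_j(z)}{g_j(x)}-1.
\]
Then $\eps_j$ is nonincreasing in $j$, $s\eps_j=(1-\theta)s_{\tau_j}$, and $\rho\eps_j\le1/\tau_j$.

We first show that there is $j_0$ such that
\begin{equation}\label{key}
\int g_i^{1-\theta}d_j^2\,\dd m\le C\ell_i/\tau_j\qquad(j_0\le i\le j).
\end{equation}
Put $\zeta:=(1-\eps_i)^{1-\theta}$ and $W:=W_{\tau_i}$. Since $\zeta\le1-(1-\theta)\eps_i$, we have $\E_\lambda g_i^{1-\theta}\le e^{-(1-\theta)^2W}$. Weighting $P_\lambda$ by $g_i^{1-\theta}$ and normalizing makes $x\sim\Po(s\zeta\lambda)$ and $y\sim\Po(t\lambda)$ independent. Also,
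\[
1+d_j=\Bigl(1+\frac{\rho\eps_j}{1-\eps_j}\Bigr)^x\bigl(1-(1-\rho)\eps_j\bigr)^y.
\]
Using $t(1-\rho)=s\rho$, we find that the first two moments of $1+d_j$ under the weighted law are $e^{u_1}$ and $e^{2u_1+u_2}$, where
\begin{equation}\label{u12}
u_1=\Bigl\langle s\rho\eps_j\frac{\zeta-1+\eps_j}{1-\eps_j},\lambda\Bigr\rangle,\qquad
u_2=\Bigl\langle s\rho\eps_j^2\Bigl\{\frac{\zeta\rho}{(1-\eps_j)^2}+1-\rho\Bigr\},\lambda\Bigr\rangle.
\end{equation}
Both $\zeta$ and $1-\eps_j$ lie in $[1-\eps_i,1]$, so $|u_1|$ and $u_2$ are at most $\theta^{-2}W/\tau_j$. Therefore
\begin{align*}
\E_\lambda[g_i^{1-\theta}d_j^2]&\le e^{-(1-\theta)^2W}(e^{2u_1+u_2}-2e^{u_1}+1)\\
&\le\frac{CW}{\tau_j}e^{-(1-\theta)^2W+CW/\tau_j}\le\frac C{\tau_j}e^{-cW}
\end{align*}
if $j_0$ is large. This proves \eqref{key}.

Fix $J>j_0$. For $j_0\le j\le J$, put
\[
\sigma_J:=\sum_{l=j_0}^J\frac{\tau_l}{\ell_l},\qquad a_j:=\frac{\tau_j}{\ell_j\sigma_J},\qquad A_j:=\sum_{l=j}^Ja_l,\qquad w_j:=A_j^{1/\theta}-A_{j+1}^{1/\theta},
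\]
with $A_{J+1}:=0$. Then $g:=\sum_jw_jg_j$ is a test function, and $w_j\le\theta^{-1}a_jA_j^{1/\theta-1}$. Since $g_j$ is nondecreasing in $j$, we have $g\ge A_j^{1/\theta}g_j$ for each $j$. Hence, for $i\le j$,
\[
g\ge(A_i^{1/\theta}g_i)^\theta(A_j^{1/\theta}g_j)^{1-\theta},\qquad
\frac{w_iw_jg_ig_j}{g}\le\theta^{-2}a_ia_jg_i^{1-\theta},
\]
where we used $A_i^{1/\theta-2}\le1$ and $g_j\le1$. Now expand $(Qg-g)^2=(\sum_jw_jg_jd_j)^2$. The Cauchy--Schwarz inequality and \eqref{key} give
\[
\chi^2(g)\le C\sum_{i\le j}\frac{a_ia_j\ell_i}{\sqrt{\tau_i\tau_j}}
=\frac C{\sigma_J}\sum_ja_j\sum_{i\le j}\sqrt{\frac{\tau_i}{\tau_j}}\le\frac C{\sigma_J}.
\]
This tends to zero as $J\to\infty$, and Lemma \ref{blyth}(1) applies.

For the estimator, replace $d_j$ by $g_j(x+u)/g_j(x)-1=-\eps_j(u)$ and $m$ by $\tilde m$. Since $t\le Cs\rho$,
\[
\int g_i^{1-\theta}\eps_j^2\,\dd\tilde m
=\int\E_\lambda[g_i^{1-\theta}]\ip{t\eps_j^2}{\lambda}\,\pi(\dd\lambda)\le C\ell_i/\tau_j.
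\]
The same computation then gives $\tilde\chi^2(g)\le C/\sigma_J$. The moment condition of Lemma \ref{blyth}(2) holds because $\ip t\lambda\le C\tau_jW_{\tau_j}$ and $1-\theta>c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coupling}]
Put $B:=b+S$ and $B_\tau:=b+S_\tau$. We have $S\min(1,1/\tau)\le S_\tau\le S+T$. So \eqref{integ} allows us to apply \eqref{gtilt} with $B'=b+cS_\tau+\zeta\omega$ for $\zeta\ge0$. Using
\[
\ip\omega\mu^{-\gamma}=\frac1{\Gamma(\gamma)}\int_0^\infty\zeta^{\gamma-1}e^{-\zeta\ip\omega\mu}\dd\zeta\qquad(\gamma>0),
\]
we obtain \eqref{L0} and \eqref{Lg}, and the same formulas for $L_c$ with $cS_\tau$ in place of $S_\tau$. There is a set $V'$ with $\gamma<\alpha(V')<\infty$ on which $\omega/B_\tau$ is bounded away from zero. The integrand of \eqref{Lg} is therefore $O(\zeta^{\gamma-1-\alpha(V')})$ at infinity, so $L(\tau)<\infty$. Moreover,
\[
\frac{b+S_\tau+\zeta\omega}{b+cS_\tau+\zeta\omega}\le1+\frac{S_\tau}{c(b+S_\tau)}\le1+\frac{S+T}{cB}.
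\]
The logarithm of the right side is $\alpha$-integrable, which proves (1).

Under $e^{-W_\tau}\pi/L(\tau)$, the measure $\mu$ is distributed as $\eta/(B_\tau+\zeta_\tau\omega)$. Here $\zeta_\tau=0$ if $\gamma=0$. If $\gamma>0$, then $\zeta_\tau$ is independent of $\eta$ and has density proportional to
\[
f(\zeta;B_\tau):=\zeta^{\gamma-1}\exp\Bigl\{-\int\log(1+\zeta\omega/B_\tau)\,\dd\alpha\Bigr\}.
\]
The density of $\tau\zeta_\tau$ is proportional to $f(\zeta;\tau B_\tau)$. If $B''\ge B'$, the ratio $f(\zeta;B'')/f(\zeta;B')$ is nondecreasing in $\zeta$. Since $B_\tau$ is nonincreasing and $\tau B_\tau$ is nondecreasing, $\zeta_\tau$ is stochastically nonincreasing and $\tau\zeta_\tau$ is stochastically nondecreasing.

Realize all $\zeta_\tau$ by applying their quantile functions to one uniform variable. Both monotonicity properties then hold pathwise, and
\[
\lambda_\tau(u):=\int\frac{k(u,v)\,\eta(\dd v)}{B_\tau(v)+\zeta_\tau\omega(v)}
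\]
satisfies (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{hardy}]
The constant $K$ is finite because $L(\tau)\ge\int e^{-\ip r\lambda}\pi(\dd\lambda)>0$. Put $\xi_\tau:=\tau t/(s+\tau t)$. Then
\begin{equation}\label{xi}
r(1-\xi_\tau)=s_\tau,\qquad\text{and}\qquad\frac{sr}t\,\xi_\tau=\tau s_\tau\ \text{ on }\{t>0\}.
\end{equation}
With $\lambda_\tau$ from Lemma \ref{coupling}, let $\lambda^*_\tau:=\xi_\tau\lambda_\tau$. By \eqref{tilt},
\[
\Phi(\tau):=\E\bigl[\E_{\lambda^*_\tau}g(x)\bigr]=\frac1{L(\tau)}\int\xi_\tau^z\,g(x)\,\dd m.
\]
For $\tau\le1$ we have $\ip s{\lambda^*_\tau}\le\tau\ip t{\lambda_1}$, so $\Phi(\tau)\to g(\emptyset)$ as $\tau\to0$. As $\tau\to\infty$, $L(\tau)\to\infty$ and hence $\Phi(\tau)\to0$.

For each $u$, the map $\tau\mapsto\lambda^*_\tau(u)$ is nondecreasing and $\tau\mapsto\lambda^*_\tau(u)/\tau^2$ is nonincreasing. Thus $\lambda^*_\tau(u)$ is locally Lipschitz, with derivative $\phi_\tau(u)\lambda^*_\tau(u)$ for a jointly measurable $\phi_\tau(u)\in[0,2/\tau]$. Differentiating the series that defines the Poisson expectation gives, for almost every $\tau$,
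\[
\frac{\dd}{\dd\tau}\E_{\lambda^*_\tau}g(x)=\int s\phi_\tau\lambda^*_\tau\,\E_{\lambda^*_\tau}[g(x+u)-g(x)]\,\dd u.
\]
By \eqref{xi}, this is bounded in absolute value by $4\|g\|_\infty\ip{s_\tau}{\lambda_\tau}$. Since $We^{-W}\le e^{-W/2}$,
\begin{equation}\label{EW}
\E\ip{s_\tau}{\lambda_\tau}=\frac1{L(\tau)}\int W_\tau e^{-W_\tau}\pi(\dd\lambda)\le C_{1/2}.
\end{equation}
We may therefore take expectations and replace $\phi_\tau(u)$ by a jointly measurable version $\varphi_{\tau,\lambda}(u)\in[0,2/\tau]$ of $\E[\phi_\tau(u)\mid\lambda_\tau=\lambda]$.

Define
\[
A_{\tau,\lambda}(x,y):=\sum_{u\in x}\varphi_{\tau,\lambda}(u)-\sum_{u\in y}\frac{s(u)}{t(u)}\varphi_{\tau,\lambda}(u).
\]
Under $P_{\xi_\tau\lambda}$, all points lie in $\{t>0\}$ and $A_{\tau,\lambda}$ is integrable. Given $z$, a point belongs to $x$ or to $y$ with probabilities $s/r$ and $t/r$. Hence $\E[A_{\tau,\lambda}\mid z]=0$. Together with \eqref{mecke}, this yields
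\[
\int s\varphi_{\tau,\lambda}\xi_\tau\lambda\,\E_{\xi_\tau\lambda}[g(x+u)-g(x)]\,\dd u
=\E_{\xi_\tau\lambda}\bigl[\{g(x)-Qg(z)\}A_{\tau,\lambda}\bigr].
\]
Using \eqref{tilt} again, we obtain for $0<\tau_0<\tau_1<\infty$
\begin{gather}
\Phi(\tau_1)-\Phi(\tau_0)=\int\E_\lambda\bigl[\{g(x)-Qg(z)\}\Psi_\lambda\bigr]\pi(\dd\lambda),\label{flow}\\
\Psi_\lambda:=\int_{\tau_0}^{\tau_1}\xi_\tau^zA_{\tau,\lambda}\frac{\dd\tau}{L(\tau)}.\notag
\end{gather}

For $\tau\le\tau'$, formula \eqref{tilt}, the covariance formula for Poisson sums, and \eqref{xi} give
\begin{align*}
\E_\lambda[\xi_\tau^z\xi_{\tau'}^zA_{\tau,\lambda}A_{\tau',\lambda}]
&=e^{-\ip{r(1-\xi_\tau\xi_{\tau'})}{\lambda}}\int_{\{t>0\}}\frac{sr}t\,\varphi_{\tau,\lambda}\varphi_{\tau',\lambda}\,\xi_\tau\xi_{\tau'}\lambda\,\dd u\\
&\le\frac4{\tau'}W_\tau e^{-W_\tau}.
\end{align*}
The case $\tau=\tau'$ justifies the use of Fubini's theorem. By \eqref{EW},
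\[
\int\E_\lambda[\Psi_\lambda^2]\,\pi(\dd\lambda)\le2\int_0^\infty\!\!\int_0^{\tau'}\frac{4C_{1/2}}{\tau'L(\tau')}\,\dd\tau\,\dd\tau'=K.
\]
Apply the Cauchy--Schwarz inequality to \eqref{flow}, and let $\tau_0\to0$ and $\tau_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the integral is infinite, admissibility follows from Theorem \ref{suff} and Lemma \ref{coupling}(1). Suppose that it is finite, so that \eqref{H} holds. The rest of the proof uses only \eqref{H} and (F).

\emph{Prediction.} For $0<h<1$, let $G_h:=\sum_nh^n\cK^n1_{\{\emptyset\}}$. This function is bounded and $m$-integrable, and $(I-h\cK)G_h=1_{\{\emptyset\}}$. Hence
\[
h\,\cE(G_h)=m(x=\emptyset)\,G_h(\emptyset)-(1-h)\int G_h^2\,\dd m,
\]
and \eqref{H} gives $G_h(\emptyset)\le K\,m(x=\emptyset)/h$. Letting $h\to1$ shows that $H(\emptyset)<\infty$. The strong Markov property gives $1\le H\le H(\emptyset)$, and clearly $H-\cK H=1_{\{\emptyset\}}$. Thus $q_*$ in \eqref{qstar} is a predictive density, and $\log(q_*/p_\pi)$ is bounded. By the conditional Jensen inequality,
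\begin{align*}
\E_\lambda\log\frac{q_*}{p_\pi}&=\E_\lambda\log QH(z)-\E_\lambda\log\cK H(x)\\
&\ge\E_\lambda\log\frac{H(x)}{\cK H(x)}=e^{-\ip s\lambda}\log\frac{H(\emptyset)}{H(\emptyset)-1}>0
\end{align*}
for every $\lambda\in\Lambda$. By (F), $q_*$ dominates $p_\pi$.

\emph{An admissible improvement.} Let $\mathcal D$ be the convex set of $q$ with $R(\cdot,q)\le R(\cdot,q_*)$. Fix $\lambda_0$ with $R(\lambda_0,q_*)<\infty$, and take a sequence $q_n$ minimizing $R(\lambda_0,\cdot)$ over $\mathcal D$. Then
\[
\frac{R(\lambda_0,q_n)+R(\lambda_0,q_l)}2-R\Bigl(\lambda_0,\frac{q_n+q_l}2\Bigr)=\E_{\lambda_0}\log\frac{q_n+q_l}{2\sqrt{q_nq_l}}\longrightarrow0.
\]
So $\log q_n$ is Cauchy in probability, and a subsequence of $q_n$ converges almost everywhere to some $\tilde q>0$ with $\int\tilde q\,\dd y\le1$.

Apply Fatou's lemma to the nonnegative integrand $p_\lambda\log(p_\lambda/q_n)-p_\lambda+q_n$. Normalizing $\tilde q$ can only decrease the integral of the limit. Hence $\tilde q/\int\tilde q\,\dd y$ belongs to $\mathcal D$ and minimizes $R(\lambda_0,\cdot)$ there. The displayed identity shows that the minimizer is unique almost everywhere, so it is admissible.

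\emph{Estimation.} Let $t/s$ be bounded. Define
\begin{align*}
\mathcal Af(x)&:=\int t\lambda_{\pi,x}\{f(x+u)-f(x)\}\dd u+\sum_{u\in x}\frac{t(u)}{s(u)}\{f(x-u)-f(x)\},\\
\vartheta(x)&:=1+\ip t{\lambda_{\pi,x}}+\sum_{u\in x}\frac{t(u)}{s(u)}.
\end{align*}
By \eqref{mecke}, the Markov kernel $I+\mathcal A/\vartheta$ is reversible with respect to $\vartheta m$, with Dirichlet form $\tilde\cE(g)=\int\{g(x+u)-g(x)\}^2\dd\tilde m$. The Efron--Stein inequality \cite{ES81} states that $\operatorname{Var}f\le\sum_ip_i(1-p_i)\E(\Delta_if)^2$ for a function of independent Bernoulli$(p_i)$ variables, where $\Delta_i$ is the difference in the $i$th variable. Apply it given $z$, and use the Mecke formula for $z$, to get
\[
\E_\lambda\{g(x)-Qg(z)\}^2\le\int r\rho(1-\rho)\lambda\,\E_\lambda\{g(x+u)-g(x)\}^2\dd u.
\]
Since $r\rho=t$, we have $\cE\le\tilde\cE$.

The argument used for $H$ now gives a bounded $\tilde H\ge1$ with $-\mathcal A\tilde H=\vartheta1_{\{\emptyset\}}$. Put $\phi:=\tilde H(x+u)/\tilde H(x)$ and $\delta:=\phi\lambda_{\pi,x}$. If $R(\lambda,\lambda_{\pi,x})<\infty$, then $\E_\lambda\ip t{\lambda_{\pi,x}}<\infty$ by \eqref{loss} in Appendix B. Using $\log\phi\ge1-1/\phi$ and \eqref{mecke}, we obtain
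\begin{align*}
R(\lambda,\lambda_{\pi,x})-R(\lambda,\delta)&=\E_\lambda\int t\{\lambda\log\phi-\lambda_{\pi,x}(\phi-1)\}\dd u\\
&\ge\E_\lambda\Bigl[\frac{-\mathcal A\tilde H(x)}{\tilde H(x)}\Bigr]>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
For $\tau\ge1$ we have $s_\tau\ge s/\tau$, so $L_c(\tau)\le C\tau^a$. If $a\le1$, Theorem \ref{suff} applies.

Let $a>1$. There is $n$ such that $E:=\{\bar\lambda:\ip{s^2/t+t}{\bar\lambda}\le n\}$ has positive $\Pi$-measure. The prior $w^{a-1}\dd w$ on the ray through $\bar\lambda$ is a multiple of a prior \eqref{prior}, with $V$ a single point and $k=\bar\lambda$. For this prior, $L(\tau)=\Gamma(a)\ip{s_\tau}{\bar\lambda}^{-a}$ and $C_{1/2}=2^a$. If $\bar\lambda\in E$, then $\ip{s_\tau}{\bar\lambda}\le(1+n)\min(1,1/\tau)$. So \eqref{H} holds for each of these rays with a common constant. Since $\cE(g)$ is linear in the prior, integration over $E$ gives \eqref{H} for $\pi$. The proof of Theorem \ref{main} then yields inadmissibility.
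\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
Let $\pi:=\pi_{\alpha,0,0}$, $\pi^*:=\pi_{\alpha,0,|\alpha|-1}$ and $\alpha_i:=\alpha(V_i)$. Let $N_i$ and $M_i$ be the counts of $x$ and $y$ in $U_i$. Under $\pi$, the variables $\int_{U_i}s\lambda\,\dd u$ are independent gamma variables both given $x$ and given $z$. Their shapes and rates are $(\alpha_i+N_i,1)$ in the first case and $(\alpha_i+N_i+M_i,1+\kappa_i)$ in the second. By \eqref{L0}, $L(\tau)=\prod_i\{(1+\tau\kappa_i)/(1+\kappa_i)\}^{\alpha_i}$.

Put $f_\tau(z):=\xi_\tau^z/L(\tau)$, with $\xi_\tau$ as in \eqref{xi}. The substitution $\zeta=1/\tau$ shows that
\[
\E[\ip\omega\mu^{1-|\alpha|}\mid z]\propto\int_0^\infty\zeta^{|\alpha|-2}\prod_i(1+\zeta/\kappa_i)^{-\alpha_i-N_i-M_i}\dd\zeta
\]
is proportional to $f(z):=\int_0^\infty f_\tau(z)\dd\tau$. Hence $p_{\pi^*}=p_\pi f(z)/\cP f(x)$. The gamma Laplace transform gives
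\[
\cP f_\tau(x)=\frac1{L(\tau+1)}\prod_i\Bigl\{\frac{\tau\kappa_i}{1+(\tau+1)\kappa_i}\Bigr\}^{N_i},
\]
and thinning then gives $Q\cP f_\tau=f_{\tau+1}$. Thus $Q\cP f<f$. In the decomposition
\[
\log\frac{p_{\pi^*}}{p_\pi}=\log\frac{f(z)}{Q\cP f(z)}+\log\frac{Q\cP f(z)}{\cP f(x)},
\]
the first term is positive. The second has nonnegative expectation by the conditional Jensen inequality. This proves domination, and also (F) for $\pi^*$. Since $\pi^*$ is homogeneous of degree one, Corollary \ref{homog} gives admissibility.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
It suffices to show that $\log L(\tau)/\log\tau\to D$. Recall that $|\alpha|<\infty$ and $S/\tau\le S_\tau\le S$ for $\tau\ge1$, so $0\le\beta\le1$. For $\gamma=0$, apply dominated convergence to \eqref{L0}.

For $\gamma>0$, substitute $\zeta=\tau^{-h}$ in \eqref{Lg}. This gives $\Gamma(\gamma)L(\tau)=\log\tau\int_{\mathbb R}\tau^{F_\tau(h)}\dd h$, where
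\[
F_\tau(h):=-\gamma h+\frac1{\log\tau}\int\log\frac S{S_\tau+\tau^{-h}\omega}\,\dd\alpha.
\]
These functions are concave. By \eqref{integ} and dominated convergence, they converge pointwise to $F(h):=\int\min(\beta,h)\dd\alpha-\gamma h$. We have $F(\pm\infty)=-\infty$ and $\max F=D$. Concavity gives locally uniform convergence and a common linear bound on the tails, so the claim follows from Laplace's method.
\end{proof}

\begin{proof}[Details of Example \ref{exneg}]
Normalize the prior as $\pi=|\mu|^2\pi_0$, where $\pi_0:=e^{|\mu|}\Ga(\alpha,1)$. For $\tau\ge16^J$ we have $S_\tau\le1$ and $S_\tau(J)\le3\cdot16^{-J}$. By \eqref{gtilt}, $L(\tau)\ge\E\eta_J^2/S_\tau(J)^2\ge32^J/9$. So the integral in \eqref{test} is finite. Condition (F) follows from Lemma \ref{finite} with $\lambda_0(u)=2^{-u}$, because $\sum_vv\mu_v<\infty$ almost everywhere.

For $J\ge2$, let $\eps(0)=1/2$, $\eps(u)=0$ for $1\le u\le J$, and $\eps(u)=6^{-J}$ for $u>J$. Put $g:=(1-\eps)^x$ and
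\[
\mu':=\sum_{v\le J}\mu_v,\qquad\mu'':=\sum_{v>J}\mu_v,\qquad B_v:=\tfrac14\bigl(16^{-v}+6^{-J}1_{\{v>J\}}\bigr).
\]
The computation of \eqref{u12} with $\zeta=1-\eps$ gives $u_1=0$ and
\[
\E_\lambda\bigl[(Qg-g)^2/g\bigr]=e^{-\ip{s\eps}{\lambda}}(e^{u_2}-1).
\]
Here $u_2\le2\cdot36^{-J}\mu''\le\ip B\mu$ and $\ip{s\eps}{\lambda}\ge2\ip B\mu$.

By \eqref{gtilt}, $e^{-\ip B\mu}\pi_0$ is a multiple of $\Ga(\alpha,B)$, and the factor is bounded in $J$. Under $\Ga(\alpha,B)$, the variables $\mu'$ and $\mu''$ are independent, with $\E(\mu')^2=O(32^J)$ and $\E(\mu'')^n=O(6^{nJ}8^{-J})$ for $n=1,2,3$. Thus $g$ is a test function with $\theta=1/2$, and
\[
\chi^2(g)\le C\,36^{-J}\,\E\bigl[\mu''(\mu'+\mu'')^2\bigr]=O\bigl((2/3)^J+(3/4)^J\bigr)\longrightarrow0.
\]
Lemma \ref{blyth}(1) shows that $p_\pi$ is admissible.
\end{proof}

\section{Sufficiency of the conditions in Lemma \ref{blyth}}

Every test function satisfies $g\ge\theta^N$ and $\int g\,\dd m<\infty$.

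\subsection*{Prediction}
Put $\xi_j:=1-(1-\rho)\eps_j$. Let $\nu_j$ be the image of $e^{-\ip{s\eps_j}{\lambda}}\pi$ under $\lambda\mapsto\xi_j\lambda$, and let $\nu:=\sum_jw_j\nu_j$. We have $r(1-\xi_j)=s\eps_j$ and $Qg(z)=\sum_jw_j\xi_j^z$. So \eqref{tilt} gives
\[
\int P_\lambda\,\nu(\dd\lambda)=Qg(z)\,m.
\]
Moreover, $P_{\xi_j\lambda}\le e^{\ip r\lambda}P_\lambda$ and $p_{\xi_j\lambda}\le e^{\ip t\lambda}p_\lambda$. Hence (F) implies that $R(\lambda,p_\pi)<\infty$ for $\nu$-almost every $\lambda$.

Suppose that $R(\cdot,q)\le R(\cdot,p_\pi)$, and put $\psi:=(q/p_\pi)^{1/2}-1$. Since $\log(q/p_\pi)\le2\psi$, we have $\E_\lambda\psi\ge0$ for $\nu$-almost every $\lambda$. For each $x$,
\[
\int\psi^2p_\pi\,\dd y\le2,\qquad\int(2\psi+\psi^2)p_\pi\,\dd y=0.
\]
Therefore $I:=\int g\psi^2\dd m$ is finite and $\int g\psi\,\dd m=-I/2$. By the Cauchy--Schwarz inequality, $(Qg-g)\psi$ is integrable and
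\[
0\le\int Qg\,\psi\,\dd m\le\chi(g)\sqrt I-I/2.
\]
Thus $\int\theta^N\psi^2\dd m\le I\le4\chi^2(g)$, which tends to zero. So $q=p_\pi$ almost everywhere, and $q$ does not dominate $p_\pi$.

\subsection*{Estimation}
Write $\hat\lambda:=\lambda_{\pi,x}$, and define $\nu$ as above with $\xi_j:=1-\eps_j$. Then
\begin{equation}\label{nu}
\int P_\lambda(\dd x)\nu(\dd\lambda)=g(x)m(\dd x),\qquad
\int\lambda(u)P_\lambda(\dd x)\nu(\dd\lambda)=g(x+u)\hat\lambda(u)m(\dd x).
\end{equation}
By the moment assumption, $\int\ip t\lambda^2\dd\nu$ and $\int g\,\dd\tilde m$ are finite. The pointwise loss $l(\lambda,\delta):=\delta-\lambda+\lambda\log(\lambda/\delta)$ satisfies
\begin{equation}\label{loss}
\delta\le2l(\lambda,\delta)+2\lambda,\qquad l(\xi\lambda,\delta)\le l(\lambda,\delta)+\delta\quad(0<\xi\le1).
\end{equation}
Hence $\hat\lambda$ has finite risk $\nu$-almost everywhere.

Suppose that $\delta=\phi\hat\lambda$ has risk nowhere larger than that of $\hat\lambda$. For $\nu$-almost every $\lambda$,
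\begin{equation}\label{dom}
\E_\lambda\ip t\delta\le\E_\lambda\ip t{\hat\lambda}+\E_\lambda\ip{t\log\phi}{\lambda},
\end{equation}
and all terms converge absolutely by \eqref{loss}.

The Bayes risk may be infinite, so we first show that $\int g\phi\,\dd\tilde m<\infty$. Let $\nu^{(n)}$ be the restriction of $\nu$ to $\{\lambda:\E_\lambda\ip t\delta\le n\}$, with $n$ so large that $\nu^{(n)}\ne0$. Let $g^{(n)}m$ be its marginal and $\lambda^{(n)}$ its posterior mean. Put $h:=g/g^{(n)}\ge1$. By \eqref{nu} and $g(x+u)\le g(x)$, we have $\lambda^{(n)}\le h\hat\lambda$. The inequalities $\log^+a\le a/2$ and $\log h\le2\sqrt h$ now give
\begin{align*}
\ip{t\log^+\phi}{\lambda^{(n)}}&\le\ip t{\lambda^{(n)}}\log h+\ip{t\log^+(\delta/\lambda^{(n)})}{\lambda^{(n)}}\\
&\le\ip t{\lambda^{(n)}}^2+h+\tfrac12\ip t\delta.
\end{align*}
Integrating \eqref{dom} with respect to $\nu^{(n)}$, we obtain
\[
\frac12\int\ip t\delta\,g^{(n)}\dd m\le\int g\,\dd\tilde m+\int\ip t\lambda^2\dd\nu+\int g\,\dd m.
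\]
Monotone convergence proves the claim.

Put $\psi:=\sqrt\phi-1$, so that $I:=\int g\psi^2\dd\tilde m$ is finite. Substitute $\log\phi\le2\psi$ and $\phi-1=2\psi+\psi^2$ into \eqref{dom}, and integrate with respect to $\nu$. By \eqref{nu},
\[
I\le2\int\{g(x+u)-g(x)\}\psi\,\dd\tilde m\le2\tilde\chi(g)\sqrt I.
\]
Thus $\int\theta^N\psi^2\dd\tilde m\le4\tilde\chi^2(g)$, which tends to zero. So $\delta=\hat\lambda$ almost everywhere on $\{t>0\}$, and $\hat\lambda$ is admissible. \qed

\end{document}
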